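\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsfonts, enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title[Classification of Optimal Fractional $p$-Hardy Weights]{A Classification of Optimal Hardy Weights for Fractional $p$-Laplacians on Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\p}[1]{\left( #1 \right)^{\langle q \rangle}}
\newcommand{\sse}{\subseteq}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
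\newcommand{\FF}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\Delta_p^\sigma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\begin{abstract}
We determine all optimal Hardy weights of the fractional $p$-Laplacian on $\ZZ^d$ for $p\geq 2$, $\sigma\in(0,1)$ and $p\sigma<d$. They are parametrized by the measures for which an explicit reversible random walk, built from the Wolff potential, is null recurrent. Transience and positive recurrence of this walk correspond to subcriticality and positive-criticality. The criterion for criticality reduces to a radial series test exactly when $d-p\sigma<2p-1$. For $1<p<2$, criticality still implies recurrence, but the converse fails already on $\ZZ$. For weights of order $O(|x|^{-p\sigma})$, the series test holds for all $p>1$ in every dimension.

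An appendix contains a sufficient condition for criticality on general locally summable graphs.
\\[4mm]
\noindent 2020 \emph{Mathematics Subject Classification.} Primary 26D15; Secondary 31C45, 35J92, 35R11, 60J10
\end{abstract}

\maketitle

\section{Introduction}

A non-negative linear Schr\"odinger operator is subcritical, null-critical or positive-critical, and a random walk is transient, null recurrent or positive recurrent. The ground state transform identifies these two trichotomies, so that deciding whether a linear Hardy inequality can be improved is a recurrence problem, see e.g.\ \cite{TU}. For the $p$-Laplacian with $p\neq2$ there is no underlying Markov process. We show that for fractional $p$-Laplacians on $\ZZ^d$ with $p\geq2$ the identification nevertheless holds, with an explicit random walk.

Following Devyver, Fraas and Pinchover \cite{DFP}, a Hardy weight is called optimal if it cannot be increased at any point and the inequality has no minimizer. Optimal weights were constructed for $p$-Laplacians in the continuum in \cite{DP}, and on locally finite graphs in \cite{KPP, F}. For the linear fractional Laplacian on $\ZZ$, Keller and Nietschmann \cite{KN} proved that a weight of Ciaurri and Roncal \cite{CR} is optimal. Hake, Keller and Pogorzelski extended this to $\ZZ^d$ \cite{HKP1}. Still for $p=2$, they characterized the positive-critical weights \cite{HKP2} and constructed optimal weights on all transient graphs without killing term \cite{HKP3}.

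Less is known when the operator is both non-linear and non-local. Fischer and Nietschmann \cite{FN} found the first optimal weights for the fractional $p$-Laplacian on $\ZZ$, by estimating the operator on a Riesz kernel. Das, Keller and Pinchover \cite{DKP} obtained strictly positive critical weights on graphs from Green potentials, and null-criticality under a bounded oscillation assumption. These results produce particular weights. They do not say which weights are optimal.

Here we answer this question. Every critical Hardy weight has the form $\mu/U_\mu^{p-1}$, where $U_\mu$ is the smallest positive solution of $\LL U_\mu=\mu$. To $\mu$ we attach a reversible Markov chain whose transition probabilities involve only the masses of points and cubes. Theorem~\ref{thm:main} states that for $p\geq2$ the weight is optimal if and only if this chain is null recurrent. There is no assumption on the size or the regularity of the weight, and the edge weights need only be comparable to $|x-y|^{-d-p\sigma}$. For $p=2$ this is a form of the classical correspondence recalled above. The new case is $p>2$.

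One consequence is that criticality passes from $\mu$ to every smaller measure, and from one kernel to every comparable kernel. In contrast, the quasi-linear Liouville comparison principle of Pinchover, Tertikas and Tintarev \cite{PTT} requires a pointwise comparison of gradients. Another consequence is a series test for criticality, for which we find the exact range of validity. The restriction $p\geq2$ cannot be removed, as we show by an example on $\ZZ$ for each $p\in(1,2)$.

As in \cite{FN}, we start from Fischer's ground state representation \cite{F:GSR}. The difficulty is that it contains the factor $|u(x)-u(y)|^{p-2}$, on which a general superharmonic function $u$ gives no useful pointwise control. We use the non-locality to show that this factor is non-degenerate on average at certain dominant scales, and that these scales carry the whole Dirichlet form of the chain. In the other direction, we build null-sequences as quotients of two linearized Wolff potentials. Along the way we need a lattice version of the potential estimates of Kilpel\"ainen and Mal\'y \cite{KM}. For non-local operators on $\RR^d$ these are due to Kuusi, Mingione and Sire \cite{KMS} and Kim, Lee and Lee \cite{KLL}.

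Section~\ref{s:setting} contains the setting, the results and the tools. In Section~\ref{s:size} we estimate superharmonic functions, and in Section~\ref{s:main} we prove the classification. Section~\ref{s:series} treats the series test and Section~\ref{s:counter} the example for $p<2$. The appendices contain a criticality test on general graphs and the proofs of the local estimates.

\section{Setting the Scene}\label{s:setting}

\subsection{Fractional $p$-Laplacians on $\ZZ^d$}

Throughout, $d\geq1$, $p\in(1,\infty)$, $\sigma\in(0,1)$ and $p\sigma<d$. We abbreviate
\[ q:=p-1,\qquad s:=p\sigma,\qquad \alpha:=d-s, \]
and $|x|$ is the maximum norm. Let $b\colon\ZZ^d\times\ZZ^d\to[0,\infty)$ be symmetric, zero on the diagonal, and such that
\begin{equation}\label{eq:b}
b(x,y)\asymp|x-y|^{-d-s},\qquad x\neq y.
\end{equation}
The constants in $\lesssim$ and $\asymp$ depend only on $d,p,\sigma$, the constants in \eqref{eq:b} and fixed auxiliary parameters. In the examples and in Sections~\ref{s:series} and~\ref{s:counter} they may also depend on the measure under consideration.

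Write $\nabla_{x,y}f=f(x)-f(y)$ and $\p{t}=|t|^{q}\sgn t$. When the pair $x,y$ is clear, we write $\nabla f$, and $f_x$ for $f(x)$. Let $C_c$ be the space of finitely supported functions on $\ZZ^d$, and $\FF_p$ the space of functions with $\sum_y|f(y)|^q(1+|y|)^{-d-s}<\infty$. For $f\in\FF_p$ and $\phi\in C_c$ set
\[ \LL f(x):=\sum_{y}b(x,y)\p{\nabla_{x,y}f},\qquad \E_p(\phi):=\frac12\sum_{x,y}b(x,y)|\nabla_{x,y}\phi|^p. \]
We call $f$ \emph{superharmonic}, \emph{subharmonic} or \emph{harmonic} on a set if $\LL f\geq0$, $\LL f\leq 0$ or $\LL f=0$ there. Since the graph is complete, a non-negative superharmonic function on $\ZZ^d$ is zero or strictly positive.

The choice $b(x,y)=|x-y|^{-d-s}$ gives the Riesz fractional $p$-Laplacian. For $s<2$, the edge weights of the power $s/2$ of the lattice Laplacian also satisfy \eqref{eq:b}, see \cite{Sl, HKP1}. They give the spectral fractional $p$-Laplacian studied in \cite{FN}.

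A \emph{Hardy weight} is a function $w\geq0$, $w\neq0$, with $\E_p(\phi)\geq\sum w|\phi|^p$ for all $\phi\in C_c$. It is \emph{critical} if it is the only Hardy weight that is $\geq w$, and \emph{subcritical} otherwise. A critical weight has an Agmon ground state $u$, see Lemma~\ref{lem:null}. The weight is \emph{positive-critical} if $\sum wu^p<\infty$, and \emph{optimal} (or null-critical) if $\sum wu^p=\infty$.

\subsection{The Wolff Walk}

A \emph{cube} is a set $Q=2^j(z+[0,1)^d)\cap\ZZ^d$ with $j\geq0$ and $z\in\ZZ^d$. It has side $\ell_Q=2^j$ and barycentre $z_Q\in\RR^d$. We put
\[ \lambda Q:=\{x\in\ZZ^d: |x-z_Q|<\lambda\ell_Q/2\}. \]
The cube of side $2^n\ell_Q$ containing $Q$ is $Q^{(n)}$. We write $\hat Q=Q^{(1)}$ and $Q^*=3Q^{(3)}$. Then $5Q\sse3\hat Q$, and $Q^*$ contains all points within distance $8\ell_Q$ of $Q$.

We regard a function $\mu\colon\ZZ^d\to[0,\infty)$ as a measure. Its \emph{Wolff potential} \cite{HW} is
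\[ W_\mu(x):=\sum_{Q:\,x\in3Q}a_Q,\qquad a_Q:=\left(\frac{\mu(3Q)}{\ell_Q^{\alpha}}\right)^{1/q}. \]
We also use the radial quantities
\[ B_k:=\{|x|<2^k\},\qquad M_k:=\mu(B_k),\qquad a_k:=(2^{-k\alpha}M_k)^{1/q},\qquad A_k:=\sum_{j\geq k}a_j. \]
We call $\mu$ \emph{admissible} if $\mu\neq0$ and $A_0<\infty$. The second condition holds if and only if $W_\mu$ is finite at one point, and then it is finite everywhere.

For admissible $\mu$, the \emph{Wolff walk} is the following Markov chain on $\supp\mu$. From $x$, pick a cube $Q$ with $x\in3Q$ with probability $a_Q/W_\mu(x)$. Then move to $y\in3Q$ with probability $\mu(y)/\mu(3Q)$. This chain is irreducible and reversible with respect to $\mu W_\mu$. Its conductances and its Dirichlet form are
\begin{align}
c_\mu(x,y)&=\mu(x)\mu(y)\sum_{Q:\,x,y\in3Q}\frac{a_Q}{\mu(3Q)},\notag\\
\D_\mu(\phi)&:=\frac12\sum_{x,y}c_\mu(x,y)(\nabla_{x,y}\phi)^2=\sum_Qa_Q\Var_{3Q}(\phi),\label{eq:D}
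\end{align}
where $\Var_E(\phi):=\min_{c\in\RR}\sum_{E}\mu(\phi-c)^2$.

We recall two standard facts \cite[Chapter~I]{Woess}. The walk is recurrent if and only if there are $\phi_n\in C_c$ with $\phi_n\to1$ pointwise on $\supp\mu$ and $\D_\mu(\phi_n)\to0$, and one may take $0\leq\phi_n\leq1$. It is positive recurrent if and only if $\sum\mu W_\mu<\infty$.

\subsection{Main Results}

The parametrization of the weights rests on the following proposition.

\begin{proposition}\label{prop:potential}
If $u>0$ is superharmonic and not constant, then $\mu=\LL u$ is admissible and $u-\inf u\asymp W_\mu$. Conversely, for every admissible $\mu$ the equation $\LL u=\mu$ has a smallest positive solution $U_\mu$, and $\inf U_\mu=0$.
\end{proposition}

By the ground state representation, each admissible $\mu$ therefore gives a Hardy weight
\[ w_\mu:=\frac{\mu}{U_\mu^{p-1}}\asymp\frac{\mu}{W_\mu^{p-1}}, \]
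which does not change when $\mu$ is multiplied by a constant. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $p\geq2$. Every critical Hardy weight equals $w_\mu$ for an admissible $\mu$, which is unique up to a constant factor. For every admissible $\mu$:
\begin{enumerate}[label=(\alph*)]
\item $w_\mu$ is subcritical if and only if the Wolff walk is transient.
\item $w_\mu$ is optimal if and only if the Wolff walk is null recurrent.
\item $w_\mu$ is positive-critical if and only if the Wolff walk is positive recurrent.
\end{enumerate}
\end{theorem}

The first assertion holds for all $p>1$. So does the implication from criticality to recurrence, which comes from a remainder estimate.

\begin{theorem}\label{thm:remainder}
Let $p>1$. For all admissible $\mu$ and all $f\in C_c$,
\[ \E_p(f)-\sum w_\mu|f|^p\gtrsim\D_\mu\bigl(|f/U_\mu|^{p/2}\bigr), \]
with a constant independent of $\mu$. In particular, if $w_\mu$ is critical, then the Wolff walk is recurrent.
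\end{theorem}

The form \eqref{eq:D} is increasing and homogeneous in $\mu$, and it does not involve $b$. Hence Theorem~\ref{thm:main} gives a comparison principle.

\begin{corollary}
Let $p\geq2$, let $b$ and $b'$ both satisfy \eqref{eq:b}, and let $\mu'\leq C\mu$ be admissible measures. If $w_\mu$ is critical for $b$, then $w_{\mu'}$ is critical for $b'$. Moreover, the optimal Hardy weights of $b$ and of $b'$ are in bijection, and corresponding weights are pointwise comparable.
\end{corollary}

This applies in particular to the spectral and the Riesz operator. Next we determine when criticality can be read off from the masses of balls around the origin. Set
\[ \Sigma(\mu):=\sum_{k:\,M_k>0}\frac{a_k}{M_kA_k^2}. \]

\begin{theorem}\label{thm:series}
Let $p>1$ and let $\mu$ be admissible. If $w_\mu$ is critical, then $\Sigma(\mu)=\infty$. The converse holds in each of the following cases:
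\begin{enumerate}[label=(\alph*)]
\item\label{it:low} $p\geq2$ and $d-p\sigma<2p-1$,
\item\label{it:fuchs} $w_\mu(x)=O(|x|^{-p\sigma})$ as $|x|\to\infty$.
\end{enumerate}
In these cases, $w_\mu$ is optimal if and only if $\Sigma(\mu)=\infty$ and $\sum\mu W_\mu=\infty$.

If $d-p\sigma\geq2p-1$, there is an admissible $\mu$ with $\Sigma(\mu)=\infty$ for which $w_\mu$ is subcritical.
\end{theorem}

Case~\ref{it:low} covers all $p\geq2$ in dimensions $d\leq3$.

\begin{example}
Let $p>1$, $\beta\in\RR$ and $\mu(x)=(1+|x|)^{\alpha/p-d}\log^\beta(2+|x|)$. Then $W_\mu(x)\asymp(1+|x|)^{-\alpha/p}\log^{\beta/q}(2+|x|)$, so that $w_\mu(x)\asymp(1+|x|)^{-p\sigma}$. The two series in Theorem~\ref{thm:series} behave like $\sum k^{-\beta p/q}$ and $\sum k^{\beta p/q}$. Thus $w_\mu$ is optimal exactly when $|\beta|\leq(p-1)/p$.
\end{example}

Finally, the range of $p$ in Theorem~\ref{thm:main} is sharp.

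\begin{theorem}\label{thm:counter}
Let $d=1$, $1<p<2$ and $p\sigma<\frac{2-p}{2+p}$. There is an admissible $\mu$ whose Wolff walk is recurrent and for which $w_\mu$ is subcritical.
\end{theorem}

\subsection{Toolbox}

\subsubsection{Ground state representation}
The next two results hold on every connected locally summable graph. They are also collected in \cite[Section~2.4]{FN}.

\begin{theorem}[{\cite[Theorem~3.1]{F:GSR}}]\label{thm:GSR}
Let $0<u\in\FF_p$ and $w=\LL u/u^q$. For $\phi\in C_c$, the quantity $\E_p(u\phi)-\sum w|u\phi|^p$ is comparable to
\[ \E_{p,u}(\phi):=\sum_{x,y}b(x,y)u_xu_y(\nabla\phi)^2\Bigl(\sqrt{u_xu_y}\,|\nabla\phi|+\frac{|\phi_x|+|\phi_y|}{2}|\nabla u|\Bigr)^{p-2}, \]
where terms with $\nabla\phi=0$ are zero. The constants depend only on $p$.
\end{theorem}

\begin{lemma}[{\cite[Theorem~4.1]{F:GSR}, \cite[Theorem~3.3]{F}}]\label{lem:null}
A Hardy weight $w$ is critical if and only if there are $f_n\in C_c$ with $\E_p(f_n)-\sum w|f_n|^p\to0$ which have a non-zero limit at some point. In this case $\LL u\geq wu^q$ has exactly one positive solution up to scalar multiples, the Agmon ground state. It satisfies $\LL u=wu^q$, and the $f_n$ can be chosen to converge to it pointwise.
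\end{lemma}

Thus a Hardy weight $\LL u/u^q$ is critical if and only if there are $0\leq\phi_n\in C_c$ with $\E_{p,u}(\phi_n)\to0$ and $\phi_n\to1$ at one point, or equivalently at all points. We will work with
\[ \Phi_{x,y}(t):=b(x,y)u_xu_y\,t^2\bigl(|\nabla u|+(u_x\vee u_y)|t|\bigr)^{p-2},\qquad F(\phi):=\sum_{x,y}\Phi_{x,y}(\nabla\phi). \]
The function $\Phi_{x,y}$ increases with $|t|$, and $\Phi_{x,y}(2t)\lesssim\Phi_{x,y}(t)$. Since $u_x\vee u_y\leq\sqrt{u_xu_y}+|\nabla u|$, we have for $0\leq\phi\in C_c$
\begin{equation}\label{eq:EF}
\E_{p,u}(\phi)\asymp\sum_{x,y:\,\nabla\phi\neq0}(\phi_x\vee\phi_y)^p\,\Phi_{x,y}\Bigl(\frac{\nabla\phi}{\phi_x\vee\phi_y}\Bigr).
\end{equation}
In particular, $\E_{p,u}(\phi)\lesssim F(\phi)$ if $p\geq2$ and $0\leq\phi\leq1$.

\subsubsection{Elementary facts}
Let $\Omega$ be finite. If $\LL f\leq\LL g$ on $\Omega$ and $f\leq g$ off $\Omega$, then $f\leq g$. Indeed, $\LL f>\LL g$ at a positive maximum of $f-g$. The equation $\LL f=\mu$ on $\Omega$ with prescribed values in $\FF_p$ off $\Omega$ is solvable, by minimizing a coercive convex function of finitely many variables.

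We will use the Sobolev inequality
\begin{equation}\label{eq:sob}
\|\phi\|_{p^*}^p\lesssim\E_p(\phi),\qquad\phi\in C_c,\quad p^*=dp/\alpha.
\end{equation}
It has a well-known short proof, attributed to Brezis. Put $G(x)^p=\sum_yb(x,y)|\nabla\phi|^p$. Averaging over $|y-x|<t$ gives $|\phi(x)|\lesssim t^{s/p}G(x)+t^{-\alpha/p}\|\phi\|_{p^*}$ for all $t>0$. Optimizing in $t$ gives $|\phi|^{p^*}\lesssim G^p\|\phi\|_{p^*}^{p^*-p}$, and we sum over $x$.

If $(t_j)_{j\geq j_0}$ is positive and summable and $T_k=\sum_{j\geq k}t_j$, then comparison with an integral gives
\begin{equation}\label{eq:tails}
\sum_{j\geq k}t_jT_j^{-\theta}\lesssim T_k^{1-\theta}\quad(0\leq\theta<1),\qquad\sum_{j\leq k}t_jT_j^{-1-\theta}\lesssim T_k^{-\theta}\quad(\theta>0).
\end{equation}

\subsubsection{Local estimates}
For a cube $Q$ define the quasi-norm
\[ N_Q(f):=\Bigl(\sum_y\frac{\ell_Q^{s}\,|f(y)|^q}{(\ell_Q+|y-z_Q|)^{d+s}}\Bigr)^{1/q}, \]
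so that $N_Q(1)\asymp1$. We fix once and for all a number $\gamma$ with $0<\gamma<1\wedge(s/q)$. The following estimates are lattice versions of results in \cite{DCKP1, DCKP2, Coz}. We prove them in Appendix~\ref{s:local}.

\begin{lemma}\label{lem:local}
Let $Q$ be a cube and $f\in\FF_p$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:DG} If $f$ is subharmonic on $4Q$, then for every $\tau\in(0,1]$,
\[ \max_{3Q}f\leq\tau N_Q(f_+)+C_\tau\Bigl(\ell_Q^{-d}\sum_{4Q}f_+^p\Bigr)^{1/p}. \]
\item\label{it:WH} If $f$ is non-negative and superharmonic on $5Q$, then $N_Q(f)\lesssim\min_{3Q}f+N_Q(f_-)$.
\item\label{it:osc} If $f$ is harmonic on $3Q$ and $R^{(n)}=Q$ with $n\geq2$, then $\osc_{3R}f\lesssim N_Q(f)/n$.
\end{enumerate}
\end{lemma}

\section{On the Size of Superharmonic Functions}\label{s:size}

In this section, $u>0$ is superharmonic with $\inf u=0$, and $\mu=\LL u$. Put
\[ m_Q:=\min_{3Q}u,\qquad\delta_Q:=m_Q-m_{\hat Q}\geq0,\qquad o_Q:=\max_{n\geq0}2^{-\gamma n}\delta_{Q^{(n)}}. \]
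The sets $3Q^{(n)}$ exhaust $\ZZ^d$, so $m_Q=\sum_{P\supseteq Q}\delta_P$. It follows that $o_Q>0$ and
\begin{equation}\label{eq:o}
m_Q\asymp\sum_{P\supseteq Q}o_P,\qquad o_{Q^{(n)}}\leq2^{\gamma n}o_Q,\qquad m_Q-m_{Q^{(n)}}\lesssim2^{\gamma n}o_Q.
\end{equation}
We first show that $m_Q$ controls the size of $u$ near $Q$, and $o_Q$ its oscillation.

\begin{lemma}[Size and oscillation]\label{lem:mo}
We have $N_Q(u)\asymp m_Q$ and $N_Q(u-m_{\hat Q})\lesssim o_Q$. In particular, $u(x)\asymp m_{\{x\}}$. If $\ell_R\asymp\ell_Q$ and $\dist(Q,R)\lesssim\ell_Q$, then
\begin{equation}\label{eq:doubling}
m_R\asymp m_Q,\qquad o_R\asymp o_Q,\qquad|m_R-m_Q|\lesssim o_Q.
\end{equation}
Moreover, for $x\in Q^*$, with sums over the cubes $R$ such that $x\in R^*$,
\begin{align}
\sum_{\ell_R\geq\ell_Q}o_Rm_R^{-\theta}&\lesssim m_Q^{1-\theta}&&(0\leq\theta<1),\label{eq:S1}\\
\sum_{\ell_R\leq\ell_Q}o_Rm_R^{-1-\theta}&\lesssim m_Q^{-\theta}&&(\theta>0),\label{eq:S2}\\
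\sum_{\ell_R\leq\ell_Q}o_R&\lesssim|u(x)-m_Q|+o_Q.\label{eq:S3}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:local}~\ref{it:WH} to $u$ and to $f=u-m_{\hat Q}$. By \eqref{eq:o}, $f_-\lesssim2^{\gamma n}o_Q$ on $3Q^{(n)}$. Hence $N_Q(f_-)\lesssim o_Q$, because $\gamma q<s$. This proves the first two claims.

For $R$ as in the statement, $N_R\asymp N_Q$. So $m_R\asymp m_Q$ and $|m_R-m_{\hat Q}|\lesssim o_Q$, where for the lower bound on $m_R$ we use \eqref{eq:o} and that $3R\sse3\hat R\sse3Q^{(n)}$ for a bounded $n$. The same inclusion gives $m_{\hat Q}-m_{\hat R}\lesssim o_Q$. Thus $\delta_R\lesssim o_Q$. Applying this to $R^{(n)}$ and $Q^{(n)}$ gives $o_R\lesssim o_Q$, and \eqref{eq:doubling} follows by symmetry.

Let $P_j$ be the cube of side $2^j$ containing $x$, and $\ell_Q=2^k$. At each scale, boundedly many cubes $R$ satisfy $x\in R^*$. By \eqref{eq:doubling}, we may therefore replace $Q$ by $P_k$ and sum only over the $P_j$. Now \eqref{eq:S1} and \eqref{eq:S2} follow from \eqref{eq:tails} and \eqref{eq:o}. For \eqref{eq:S3}, sum the inequality
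\[ o_{P_j}\leq\sum_{j\leq i<k}2^{-\gamma(i-j)}\delta_{P_i}+2^{-\gamma(k-j)}o_{P_k} \]
over $j\leq k$ and use $\sum_{i<k}\delta_{P_i}\leq u(x)-m_{P_k}$.
\end{proof}

The next lemma bounds sums against the possibly very irregular measure $\mu$. Let
\[ v_Q:=u-m_{\hat Q}+o_Q,\qquad\ep:=\frac{qs}{d(2q+1)}\in(0,1). \]
By Lemma~\ref{lem:mo},
\begin{equation}\label{eq:v}
o_Q\leq v_Q\lesssim u\ \text{ on }5Q,\qquad\sum_{5Q}v_Q^q\lesssim\ell_Q^do_Q^q.
\end{equation}

\begin{lemma}[Trace inequality]\label{lem:trace}
For every cube $Q$ and every function $\psi$ with $|\psi|\leq1$,
\begin{equation}\label{eq:trace}
\sum_{3Q}\mu\psi^2\lesssim\ell_Q^{-s}\sum_{5Q}v_Q^q\psi^2+m_Q^{-\ep}\sum_{x,y\in5Q}\frac{\Phi_{x,y}(\nabla\psi)}{(u_x\wedge u_y)^{1-\ep}}.
\end{equation}
Furthermore, $a_Q\lesssim o_Q$, and for $1\leq h\leq\ell_Q$,
\begin{equation}\label{eq:besov}
\sum_{x,y\in3Q,\ |x-y|\leq h}|\nabla u|^q\lesssim(h\ell_Q)^d(h/\ell_Q)^{\sigma q}o_Q^q.
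\end{equation}
\end{lemma}

\begin{proof}
Write $\ell=\ell_Q$, $m=m_{\hat Q}\asymp m_Q$, $e=o_Q$ and $v=v_Q$. Choose $0\leq\eta\leq1$ with $\eta=1$ on $3Q$, $\eta=0$ off $4Q$ and $|\nabla\eta|\lesssim|x-y|/\ell$. On $5Q$ put
\[ \chi=\eta^{2p},\qquad G=1+(e/v)^\ep+(m/u)^\ep\in[1,3],\qquad X=\eta^p(v/e)^{\ep q}. \]
We multiply $\LL u=\mu$ by $\Psi=\chi G\psi^2$ and sum. For $x\in4Q$, Lemma~\ref{lem:mo} gives $\sum_{y\notin5Q}b(x,y)|\nabla u|^q\lesssim\ell^{-s}v_x^q$. Hence
\begin{equation}\label{eq:test}
\sum_{3Q}\mu\psi^2\leq C\ell^{-s}\sum_{5Q}v^q\psi^2+\sideset{}{'}\sum j\,\nabla\Psi,\qquad j:=b(x,y)(\nabla u)^q,
\end{equation}
where $\sum'$ runs over the pairs $x,y\in5Q$ with $u_x>u_y$. For such a pair, $\Gamma:=G_y-G_x$ satisfies
\begin{equation}\label{eq:Gamma}
\Gamma\geq\ep e^\ep v_x^{-1-\ep}\nabla u\qquad\text{and}\qquad\Gamma\geq\ep(m/u_y)^\ep u_x^{-1}\nabla u.
\end{equation}
Let $\bar\chi=\chi_x\vee\chi_y$. From $\nabla\Psi=\psi_x^2\nabla(\chi G)+\chi_yG_y\nabla(\psi^2)$ we get
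\begin{equation}\label{eq:three}
j\,\nabla\Psi\leq-j\Gamma\bar\chi\psi_x^2+3j(\nabla\chi)_+\psi_x^2+6j\bar\chi|\psi_x||\nabla\psi|.
\end{equation}

For the second term, $(\nabla\chi)_+\leq2p\eta_x^{2p-1}|\nabla\eta|$. Young's inequality and the first bound in \eqref{eq:Gamma} give
\[ 3j(\nabla\chi)_+\leq\tfrac14j\Gamma\bar\chi+Cb(x,y)|\nabla\eta|^pv_x^qX_x. \]
Here $\sum_yb(x,y)|\nabla\eta|^p\lesssim\ell^{-s}$, since $s<p$.

The third term in \eqref{eq:three} is at most
\[ \tfrac14j\Gamma\bar\chi\psi_x^2+Cm^{-\ep}u_y^{\ep-1}\Phi_{x,y}(\nabla\psi). \]
If $u_x|\nabla\psi|\leq\nabla u$, this follows from Young's inequality and the second bound in \eqref{eq:Gamma}. Otherwise it follows from $j|\nabla\psi|\leq b(x,y)u_x^q|\nabla\psi|^p\lesssim\Phi_{x,y}(\nabla\psi)/u_y$ and $u_y\geq m$.

Let $T=\sum'j\Gamma\bar\chi\psi_x^2$, and let $H$ be the right-hand side of \eqref{eq:trace}. Inserting the last estimates into \eqref{eq:test} yields
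\begin{equation}\label{eq:absorb}
\sum_{3Q}\mu\psi^2+\frac T2\lesssim H+\ell^{-s}\sum_{5Q}v^q\psi^2X.
\end{equation}
To absorb the last term, let $x\in5Q$ with $v_x\geq\Lambda e$, where $\Lambda$ is a large constant. By \eqref{eq:v}, the set $E=\{y\in5Q:v_y>v_x/2\}$ satisfies $1\leq\#E\leq C\ell^d(e/v_x)^q\leq\#(5Q)/2$. The $2\#E$ points of $5Q$ closest to $x$ lie within distance $C(\#E)^{1/d}$ of $x$, and at least half of them are not in $E$. For these $y$ we have $j\Gamma\gtrsim b(x,y)v_x^q(e/v_x)^\ep$. Therefore,
\[ \sum_{y\in5Q,\ u_y<u_x}j\Gamma\bar\chi\gtrsim\chi_x\ell^{-s}v_x^q(v_x/e)^{qs/d-\ep}=\ell^{-s}v_x^qX_x^2, \]
by the choice of $\ep$. Where $v<\Lambda e$, the function $X$ is bounded. So $\ell^{-s}\sum v^q\psi^2X^2\lesssim T+H$. Using $X\leq\tau X^2+1/\tau$ with small $\tau$ in \eqref{eq:absorb}, we conclude that
\[ \sum_{3Q}\mu\psi^2+T+\ell^{-s}\sum_{5Q}v^q\psi^2X^2\lesssim H. \]
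This contains \eqref{eq:trace}.

For $\psi=1$ we have $H\lesssim\ell^\alpha e^q$. This gives $a_Q\lesssim o_Q$, as well as
\[ \sum_{x,y\in3Q,\ u_x>u_y}b(x,y)|\nabla u|^pe^\ep v_x^{-1-\ep}\lesssim\ell^\alpha e^q,\qquad\sum_{3Q}(e^{-\ep}v^{1+\ep})^q\lesssim\ell^de^q. \]
By H\"older's inequality, the left-hand side of \eqref{eq:besov} is at most a constant times $(h^{d+s}\ell^\alpha e^q)^{q/p}(h^d\ell^de^q)^{1/p}$. This equals the right-hand side.
\end{proof}

\begin{proposition}[Wolff estimate]\label{prop:wolff}
We have $m_Q\asymp\sum_{P\supseteq Q}a_P$ for every cube $Q$, and $u\asymp W_\mu$.
\end{proposition}

\begin{proof}
The bounds $\sum_{P\supseteq Q}a_P\lesssim m_Q$ and $W_\mu\lesssim u$ follow from $a_P\lesssim o_P$ and \eqref{eq:S1}.

For the converse, fix $n\geq2$ and let $P=Q^{(n+1)}$. Let $f$ be harmonic on $3P$ and equal to $u$ elsewhere. Then $f\leq u$. When we sum $\LL u-\LL f$ over $3P$, the inner edges cancel:
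\[ \mu(3P)=\sum_{x\in3P,\ y\notin3P}b(x,y)\Bigl[\p{u_x-u_y}-\p{f_x-u_y}\Bigr]. \]
All terms are non-negative, and we keep those with $y\in5P$. By homogeneity and compactness, for every $\tau>0$,
\[ t^q\leq C_\tau\Bigl[\p{r}-\p{r-t}\Bigr]+\tau^q|r|^q,\qquad t\geq0,\ r\in\RR. \]
Take $t=u_x-f_x$ and $r=u_x-u_y$. With Lemma~\ref{lem:mo} we obtain
\begin{equation}\label{eq:compare}
\Bigl(\ell_P^{-d}\sum_{3P}(u-f)^q\Bigr)^{1/q}\leq C_\tau a_P+C\tau o_P.
\end{equation}
For $\tau=1$ this shows $N_P(f-m_{\hat P})\lesssim o_P$. Now Lemma~\ref{lem:local}~\ref{it:osc} and \eqref{eq:compare} give
\[ \delta_Q\leq\osc_{3\hat Q}f+\min_{3Q}(u-f)\leq C\bigl(n^{-1}+2^{nd/q}\tau\bigr)o_{Q^{(n+1)}}+C_{n,\tau}a_{Q^{(n+1)}}. \]
We sum this over all cubes containing $Q$. By \eqref{eq:o},
\[ m_Q\leq C\bigl(n^{-1}+2^{nd/q}\tau\bigr)m_Q+C_{n,\tau}\sum_{P\supseteq Q}a_P. \]
Choose first $n$ large and then $\tau$ small. The case $Q=\{x\}$ gives $u\lesssim W_\mu$.
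\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:potential}]
For the first claim, apply Proposition~\ref{prop:wolff} to $u-\inf u$.

Let $\mu$ be admissible and $M_k>0$. For $n\geq k$, let $u_{k,n}$ solve $\LL u_{k,n}=\mu1_{B_k}$ on $B_n$ and vanish elsewhere. By comparison, these functions are non-negative, increase with $k$ and $n$, and lie below every positive solution of $\LL u=\mu$. Since $\E_p(u_{k,n})=\sum_{B_k}\mu u_{k,n}$, inequality \eqref{eq:sob} bounds them in $\ell^{p^*}$ for fixed $k$. So $u_k=\lim_nu_{k,n}$ is positive, has infimum zero and solves $\LL u_k=\mu1_{B_k}$.

Lemma~\ref{lem:mo} and Proposition~\ref{prop:wolff} give $N_Q(u_k)\lesssim\sum_{P\supseteq Q}a_P$ uniformly in $k$, with $a_P$ formed from $\mu$. Hence $U_\mu=\lim_ku_k$ obeys the same bound. In particular, it lies in $\FF_p$ and has infimum zero. It solves $\LL U_\mu=\mu$ by dominated convergence.
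\end{proof}

\section{Criticality is Recurrence}\label{s:main}

Let $\mu$ be admissible and $u=U_\mu$. We keep the notation of Section~\ref{s:size}.

\subsection{Proof of Recurrence}

Here $p>1$ is arbitrary. Call a cube $Q$ \emph{dominant} if $o_Q=\delta_Q$. Near a dominant cube, $u$ oscillates by a multiple of $o_Q$ between two sets of full size. This gives a Poincar\'e inequality in spite of the factor $|\nabla u|^{p-2}$.

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
Let $Q$ be dominant and $0\leq\phi\leq1$. There is $c_Q\in[0,1]$ with
\[ o_Q\ell_Q^{-s}\sum_{5Q}v_Q^q(\phi-c_Q)^2\lesssim\sum_{x,y\in Q^*}\Bigl(\frac{|x-y|}{\ell_Q}\Bigr)^{d+s}\Phi_{x,y}(\nabla\phi). \]
\end{lemma}

\begin{proof}
Write again $\ell=\ell_Q$, $m=m_{\hat Q}$, $e=o_Q$, $v=v_Q$. Let
\[ E_0=\{y\in4\hat Q:u_y<m+e/2\},\qquad E_1=3Q. \]
By dominance, $u\geq m+e$ on $E_1$. The subharmonic function $f=m+e/2-u$ satisfies $\max_{3\hat Q}f=e/2$, $N_{\hat Q}(f_+)\lesssim e$, and $f_+\lesssim e$ on $4\hat Q$. Lemma~\ref{lem:local}~\ref{it:DG} on $\hat Q$ with small $\tau$ therefore gives $\#E_0\gtrsim\ell^d$.

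For $x\in5Q$, put $i(x)=0$ if $u_x\geq m+3e/4$, and $i(x)=1$ otherwise. Then $|\nabla_{x,y}u|\gtrsim v_x$ for all $y\in E_{i(x)}$. Also $u_x\gtrsim v_x$, and $u\gtrsim m\gtrsim e$ on $Q^*$. We claim that
\begin{equation}\label{eq:edge}
\Phi_{x,y}(t)\gtrsim b(x,y)\,e\,v_x^q\,t^2,\qquad y\in E_{i(x)},\ |t|\leq1.
\end{equation}
For $p\geq2$ this follows from $\Phi_{x,y}(t)\geq b(x,y)u_xu_y|\nabla u|^{p-2}t^2$. For $p<2$ it follows from $\Phi_{x,y}(t)\gtrsim b(x,y)(u_x\wedge u_y)(u_x\vee u_y)^qt^2$.

Let $c_i$ be the arithmetic mean of $\phi$ on $E_i$. By \eqref{eq:edge} and Jensen's inequality, the asserted inequality holds with $c_{i(x)}$ in place of $c_Q$. Since $i=0$ on $E_1$, \eqref{eq:v} gives
\[ (c_1-c_0)^2\sum_{5Q}v^q\lesssim\sum_{x\in E_1}v_x^q(\phi_x-c_{i(x)})^2. \]
So we may take $c_Q=c_0$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $0\leq\phi\leq1$, then $\D_\mu(\phi)\lesssim F(\phi)$.
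\end{proposition}

\begin{proof}
For a cube $Q$, choose $n$ with $o_Q=2^{-\gamma n}\delta_{Q^{(n)}}$. By \eqref{eq:o}, the cube $P=Q^{(n)}$ is dominant, and $a_Q\lesssim2^{-\gamma n}o_P$. For fixed $P$ and $n$, the sets $3Q$ lie in $3P$ and have bounded overlap. Hence
\[ \D_\mu(\phi)\lesssim\sum_{P\text{ dominant}}o_P\sum_{3P}\mu(\phi-c_P)^2. \]
We apply \eqref{eq:trace} with $\psi=\phi-c_P$, and then Lemma~\ref{lem:poincare}. This gives
\[ \D_\mu(\phi)\lesssim\sum_{x,y}\Phi_{x,y}(\nabla\phi)\sum_{P:\,x,y\in P^*}\left[\Bigl(\frac{|x-y|}{\ell_P}\Bigr)^{d+s}+\frac{o_Pm_P^{-\ep}}{(u_x\wedge u_y)^{1-\ep}}\right]. \]
The first part of the inner sum is bounded by a geometric series. The second is bounded by \eqref{eq:S1}, applied at the one of $x,y$ where $u$ is smaller.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:remainder}]
We use Maz'ya's truncation method \cite{Maz}. As $\E_p(|f|)\leq\E_p(f)$, we may assume $f=u\phi$ with $\phi\geq0$. Put $\phi^{k}=1\wedge(2^{-k}\phi-1)_+$ for $k\in\ZZ$.

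Let $\phi_x>\phi_y$ and $t=\nabla\phi/\phi_x$. Then $\nabla\phi^k=0$ if $2^k\geq\phi_x$, and $0\leq\nabla\phi^k\leq4t$ for all $k$. The interval $[\phi_y\vee(\phi_x/2),\phi_x]$ has length at least $\nabla\phi/2$ and is covered by two intervals $[2^k,2^{k+1}]$ with $2^k\asymp\phi_x$. For one of them, $\nabla\phi^k\gtrsim t$. Consequently,
\[ \bigl(\nabla(\phi^{p/2})\bigr)^2\asymp\phi_x^pt^2\lesssim\sum_k2^{kp}(\nabla\phi^k)^2,\qquad\sum_k2^{kp}\Phi_{x,y}(\nabla\phi^k)\lesssim\phi_x^p\Phi_{x,y}(t). \]
With Proposition~\ref{prop:lower} and \eqref{eq:EF} we get
\[ \D_\mu(\phi^{p/2})\lesssim\sum_k2^{kp}\D_\mu(\phi^k)\lesssim\sum_k2^{kp}F(\phi^k)\lesssim\E_{p,u}(\phi). \]
Theorem~\ref{thm:GSR} and Lemma~\ref{lem:null} finish the proof.
\end{proof}

\subsection{Proof of Criticality}

Now let $p\geq2$, so that $q\geq1$. We linearize the coefficients of the Wolff potential by setting
\begin{equation}\label{eq:omega}
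\omega_Q:=\frac{a_Q^q}{o_Q^{q-1}}=\frac{\mu(3Q)}{\ell_Q^\alpha o_Q^{q-1}}.
\end{equation}
Then $\omega_Q\lesssim a_Q\lesssim o_Q$. H\"older's inequality gives $\sum a_P\leq(\sum\omega_P)^{1/q}(\sum o_P)^{1-1/q}$. So Proposition~\ref{prop:wolff} and \eqref{eq:o} imply
\begin{equation}\label{eq:omegasum}
\sum_{P\supseteq Q}\omega_P\asymp m_Q.
\end{equation}
Let $\zeta_Q=(1-\dist(\cdot,Q)/\ell_Q)_+$, which is supported in $3Q$, and put
\[ V:=\sum_Q\omega_Q\zeta_Q\asymp u,\qquad g(x,y):=|\nabla_{x,y}u|+\sum_Q\omega_Q|\nabla_{x,y}\zeta_Q|. \]
Below, $h$ runs through $1,2,4,\dots$. We write $m_h(x):=m_P$, where $P$ is the cube of side $h$ containing $x$. Define
\[ K_h(x):=h^{-d-s}\sum_{|y-x|<2h}g(x,y)^{q-1}\frac{u(y)}{m_h(x)}. \]

\begin{lemma}\label{lem:K}
Let $Q$ have side $\ell$. Put $\rho=\sigma$ if $h\leq\ell$ and $\rho=\gamma$ if $h>\ell$. Then
\[ \sum_{x\in3Q}K_h(x)\lesssim\ell^dh^{-s}\bigl((h/\ell)^\rho o_Q\bigr)^{q-1}. \]
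\end{lemma}

\begin{proof}
Consider the norm given by $\|g\|^q=(h\ell)^{-d}\sum_{x\in3Q}\sum_{|y-x|<2h}|g(x,y)|^q$. By Lemma~\ref{lem:mo}, $\sum_{|y-x|<2h}u_y^q\lesssim h^dm_h(x)^q$. By H\"older's inequality, it therefore suffices to show $\|g\|\lesssim(h/\ell)^\rho o_Q$.

Let $h>\ell$, and let $P\supseteq Q$ have side $h$. The cubes of side $2^nh$, $n\geq1$, contribute at most $C2^{-n}2^{\gamma n}o_P$ to $g$. For the smaller cubes we use \eqref{eq:S3} at $x$ and at $y$. This gives
\[ g(x,y)\lesssim|u_x-m_P|+|u_y-m_P|+o_P. \]
By Lemma~\ref{lem:mo} and \eqref{eq:o}, each of the three terms has norm at most $C(h/\ell)^\gamma o_Q$.

Let $h\leq\ell$. Then \eqref{eq:besov} for $Q^{(2)}$ gives $\|\nabla u\|\lesssim(h/\ell)^\sigma o_Q$. The cubes of side $r>\ell$ contribute at most $C(h/r)(r/\ell)^\gamma o_Q$ to $g$, and these bounds add up to $C(h/\ell)o_Q$. A contributing cube $R$ of side $r\leq\ell$ has $3R\sse Q^*$ and $r^d\omega_R^q\lesssim r^s\mu(3R)$. By bounded overlap, all cubes of side $r$ together contribute a function of norm at most
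\[ C\Bigl(1\wedge\frac hr\Bigr)\bigl(\ell^{-d}r^s\mu(Q^*)\bigr)^{1/q}\lesssim\Bigl(\frac hr\Bigr)^\sigma\Bigl(\frac r\ell\Bigr)^{s/q}o_Q. \]
Since $s/q>\sigma$, the sum over $r\leq\ell$ is at most $C(h/\ell)^\sigma o_Q$.
\end{proof}

The next proposition turns test functions for the Wolff walk into test functions for the non-linear problem.

\begin{proposition}\label{prop:upper}
Let $c_Q\in[0,1]$ be given for every cube $Q$, and put $\psi:=V^{-1}\sum_Q\omega_Q\zeta_Qc_Q$. Then, for every function $\phi$,
\[ F(\psi)\lesssim\mathcal R:=\sum_Q\omega_Q\sum_{Q^*}\mu(\phi-c_Q)^2. \]
\end{proposition}

\begin{proof}
We have $0\leq\psi\leq1$ and $V_x\nabla\psi=\sum_Q\omega_Q(c_Q-\psi_y)\nabla\zeta_Q$. By symmetry in $x$ and $y$, it follows that $(u_x\vee u_y)|\nabla\psi|\lesssim g(x,y)$. As $p\geq2$,
\begin{equation}\label{eq:Fg}
F(\psi)\lesssim\sum_{x,y}b(x,y)g(x,y)^{q-1}u_xu_y(\nabla\psi)^2.
\end{equation}

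\emph{Step 1: a pointwise bound.} Write $Q\prec R$ if $\ell_Q\leq\ell_R$ and $3Q\sse R^*$. Let $I_h(x)$ be the set of pairs $Q\prec R$ with $x\in3Q$ and $\ell_R\geq h$, and let
\[ S_h(x):=\sum_{(Q,R)\in I_h(x)}\Bigl(1\wedge\frac h{\ell_Q}\Bigr)\omega_Q\omega_R|c_Q-c_R|. \]
We claim that for $h\leq|x-y|<2h$,
\begin{equation}\label{eq:pointwise}
|\nabla_{x,y}\psi|\lesssim\frac{S_h(x)}{u_xm_h(x)}+\frac{S_h(y)}{u_ym_h(y)}.
\end{equation}
Note that $m_h(x)\asymp m_h(y)\lesssim u_x\wedge u_y$, and
\[ V_xV_y\nabla\psi=\sum_{Q,R}\omega_Q\omega_R\zeta_Q(x)\zeta_R(y)(c_Q-c_R). \]
Consider first the pairs with $\ell_Q\vee\ell_R\geq h$. After symmetrization in $Q$ and $R$, their contribution is bounded by
\[ \sum_{\ell_R\geq\ell_Q\vee h}\omega_Q\omega_R\,|\zeta_Q(x)\zeta_R(y)-\zeta_Q(y)\zeta_R(x)|\,|c_Q-c_R|. \]
The middle factor is at most $C(1\wedge h/\ell_Q)$. If it is not zero, then one of $x,y$ lies in $3Q$ and the other in $3R$, so $Q\prec R$. Hence these pairs contribute at most $C(S_h(x)+S_h(y))$.

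For the remaining pairs, let $P$ be the cube of side $h$ containing $x$. Then $Q\prec T$ and $R\prec T$ for all $T\supseteq P$. By \eqref{eq:omegasum},
\[ |c_Q-c_R|\lesssim m_P^{-1}\sum_{T\supseteq P}\omega_T\bigl(|c_Q-c_T|+|c_R-c_T|\bigr). \]
So these pairs contribute at most $C(V_yS_h(x)+V_xS_h(y))/m_P$. This proves \eqref{eq:pointwise}. Inserting it into \eqref{eq:Fg}, we get
\begin{equation}\label{eq:FS}
F(\psi)\lesssim\sum_h\sum_x\frac{S_h(x)^2}{u_xm_h(x)}K_h(x).
\end{equation}

\emph{Step 2: summation over $x$ and $h$.} Fix $\theta\in(0,1)$ with
\[ \theta<2-2\sigma\qquad\text{and}\qquad\theta(1+d/q)<s-\gamma(q-1). \]
Let $\lambda_Q=(h/\ell_Q\wedge\ell_Q/h)^\theta$. By \eqref{eq:S1}, the sum of $\lambda_Q\omega_Rm_R^{-\theta}$ over $I_h(x)$ is at most $Cm_h(x)^{1-\theta}$. The Cauchy--Schwarz inequality thus gives
\[ \frac{S_h(x)^2}{u_xm_h(x)}\lesssim\sum_{(Q,R)\in I_h(x)}\lambda_Q^{-1}\Bigl(1\wedge\frac h{\ell_Q}\Bigr)^2\frac{\omega_Q^2\omega_Rm_R^\theta}{u_xm_h(x)^\theta}(c_Q-c_R)^2. \]
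For $x\in3Q$ we have $u_x\geq m_Q$ and $m_h(x)\gtrsim(1\wedge\ell_Q/h)^{d/q}m_Q$, by Lemma~\ref{lem:mo}. We now sum over $x\in3Q$ with Lemma~\ref{lem:K}. The coefficient of $\omega_Q^2\omega_Rm_R^\theta m_Q^{-1-\theta}(c_Q-c_R)^2$ in \eqref{eq:FS} is then at most a constant times
\[ \ell_Q^\alpha o_Q^{q-1}\left[\sum_{h\leq\ell_Q}\Bigl(\frac h{\ell_Q}\Bigr)^{2-2\sigma-\theta}+\sum_{h>\ell_Q}\Bigl(\frac h{\ell_Q}\Bigr)^{-s+\gamma(q-1)+\theta(1+d/q)}\right]. \]
Here we used $2-s+\sigma(q-1)=2-2\sigma$. Both series are bounded. In view of \eqref{eq:omega},
\begin{equation}\label{eq:FQR}
F(\psi)\lesssim\sum_{Q\prec R}\frac{\omega_Q\omega_Rm_R^\theta}{m_Q^{1+\theta}}\,\mu(3Q)(c_Q-c_R)^2.
\end{equation}

\emph{Step 3: summation over the cubes.} We have
\[ \mu(3Q)(c_Q-c_R)^2\leq2\sum_{z\in3Q}\mu_z(\phi_z-c_Q)^2+2\sum_{z\in3Q}\mu_z(\phi_z-c_R)^2. \]
In the first part we fix $Q$ and sum over $R$. Since $m_R\lesssim m_Q$, \eqref{eq:S1} gives $\sum_R\omega_Rm_R^\theta\lesssim m_Q^{1+\theta}$. In the second part we fix $R$ and $z\in R^*$ and sum over $Q$. Here \eqref{eq:S2} gives $\sum_Q\omega_Qm_Q^{-1-\theta}\lesssim m_R^{-\theta}$. So both parts of \eqref{eq:FQR} are at most $C\mathcal R$.
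\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w$ be a critical Hardy weight with ground state $v$, and let $\mu=\LL v=wv^q$. Then $\mu\neq0$, so $\mu$ is admissible and $U_\mu\leq v$. Thus $w_\mu\geq w$, and $w_\mu=w$ by criticality. If also $w=w_\nu$, then $U_\mu$ and $U_\nu$ are proportional by Lemma~\ref{lem:null}, and so are $\mu$ and $\nu$. This argument works for all $p>1$.

Now let $\mu$ be admissible with recurrent Wolff walk, $u=U_\mu$, and $x_0\in\supp\mu$. Let $\phi\in C_c$ with $0\leq\phi\leq1$, and let $L\geq1$. If $\ell_Q\leq L$ and $\mu(Q^*)>0$, let $c_Q$ be the $\mu$-mean of $\phi$ on $Q^*$. Otherwise let $c_Q=0$. Only finitely many $c_Q$ are non-zero, so the function $\psi$ of Proposition~\ref{prop:upper} lies in $C_c$. Since $\omega_Q\lesssim a_Q\lesssim a_{Q^{(3)}}$,
\[ \mathcal R\lesssim\D_\mu(\phi)+\sum_{\ell_P>L}a_P\sum_{3P}\mu\phi^2. \]
The last term tends to zero as $L\to\infty$, because $\sum\mu W_\mu\phi^2<\infty$. By Jensen's inequality,
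\[ \mu(x_0)V(x_0)\bigl(\psi(x_0)-\phi(x_0)\bigr)^2\leq\mathcal R. \]
By recurrence, we can choose $\phi$ and $L$ so that $\mathcal R\to0$ and $\phi(x_0)\to1$. Then $\psi(x_0)\to1$ and $\E_{p,u}(\psi)\lesssim F(\psi)\to0$. Hence $w_\mu$ is critical.

Together with Theorem~\ref{thm:remainder}, this proves (a). Parts (b) and (c) follow, since $\sum w_\mu U_\mu^p=\sum\mu U_\mu\asymp\sum\mu W_\mu$.
\end{proof}

\section{On the Series Test}\label{s:series}

We first treat the Wolff walk, for arbitrary $p>1$. Note that $a_k\lesssim a_{k+1}$. Hence $A_k\asymp A_{k+1}$ and
\begin{equation}\label{eq:Sigma}
\frac{a_k}{A_k^2}\asymp\frac1{A_{k+1}}-\frac1{A_k}.
\end{equation}
For $Q_k=[0,2^k)^d\cap\ZZ^d$ we have $B_k\sse3Q_k\sse B_{k+1}$.

\begin{proposition}\label{prop:walk}
Let $\mu$ be admissible.
\begin{enumerate}[label=(\alph*)]
\item If $\Sigma(\mu)<\infty$, then the Wolff walk is transient.
\item\label{it:rec} If $\Sigma(\mu)=\infty$ and $\alpha<2p-1$, then it is recurrent.
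\item If $\alpha\geq2p-1$, then it is transient for some $\mu$ with $\Sigma(\mu)=\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:Sigma}, $M_k\to\infty$. Fix $k_0$ with $M_{k_0}>0$. For $\phi\in C_c$, let $\bar\phi_k$ be its $\mu$-mean on $B_k$ and $v_k=\Var_{B_k}(\phi)$. Then $\bar\phi_k\to0$, and
\[ \D_\mu(\phi)\geq\sum_{k\geq k_0}a_kv_k\geq\sum_{k>k_0}A_k(v_k-v_{k-1}). \]
Splitting the variance over $B_{k-1}$ and $B_k\setminus B_{k-1}$ gives
\[ (\bar\phi_k-\bar\phi_{k-1})^2\leq\Bigl(\frac1{M_{k-1}}-\frac1{M_k}\Bigr)(v_k-v_{k-1}). \]
By the Cauchy--Schwarz inequality, summation by parts and \eqref{eq:Sigma},
\[ \bar\phi_{k_0}^2\leq\D_\mu(\phi)\sum_{k>k_0}\frac1{A_k}\Bigl(\frac1{M_{k-1}}-\frac1{M_k}\Bigr)\lesssim\D_\mu(\phi)\Bigl(\frac1{A_{k_0}M_{k_0}}+\Sigma(\mu)\Bigr). \]
This excludes recurrence.

(b) We use radial cut-offs which vary only across spheres carrying little mass. For large $k$, let $\nu_k$ be the image of $\mu1_{B_k}$ under $x\mapsto|x|$. By the weak type $(1,1)$ maximal inequality on $\ZZ$, there is a set $G_k$ of at least $2^{k-3}$ integers $n\in[2^{k-2},2^{k-1})$ such that
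\[ \nu_k([n-r,n+r])\leq C2^{-k}rM_k\qquad\text{for all }r\geq1. \]
Put $\chi_k(x)=\#\{n\in G_k:n\geq|x|\}/\#G_k$. This function equals $1$ on $B_{k-2}$, vanishes off $B_{k-1}$, and has Lipschitz constant at most $2^{3-k}$. Let $\phi=\sum_kt_k\chi_k$ be a finite convex combination. We claim that
\begin{equation}\label{eq:radial}
\D_\mu(\phi)\lesssim\sum_kt_k^2M_kA_k^2/a_k.
\end{equation}

Consider first the cubes with $\dist(0,3Q)\geq3\ell_Q$. On such a set $3Q$, the norm $|x|$ varies by less than a factor $2$, so at most two of the $\chi_k$ are non-constant. If $\chi_k$ is one of them, then $3Q$ contains a point with $|x|\in G_k$. Hence $3Q\sse B_k$ and $\mu(3Q)\lesssim2^{-k}\ell_QM_k$. Moreover, $\Var_{3Q}(\chi_k)\lesssim(2^{-k}\ell_Q)^2\mu(3Q)$. These cubes therefore contribute at most
\[ C\sum_kt_k^2a_kM_k\sum_{j\leq k}2^{(j-k)(2+(1-\alpha)/q)}. \]
The inner series is bounded precisely because $\alpha<2p-1$, and $a_k\leq A_k^2/a_k$.

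There are boundedly many other cubes of each side $2^j$, and they satisfy $3Q\sse B_{j+3}$. So they contribute at most $C\sum_ka_k\Var_{B_k}(\phi)$. Since $\chi_j=1$ on $B_k$ for $j\geq k+2$, and $a_k\lesssim a_{k+1}$, this is at most
\[ C\sum_x\mu(x)\sum_ka_k\Bigl(\sum_{j\leq k,\ x\in B_j}t_j\Bigr)^2. \]
By the Cauchy--Schwarz inequality and \eqref{eq:tails} with $\theta=1/2$, whenever $M_i>0$,
\[ \sum_{k\geq i}a_k\Bigl(\sum_{j=i}^kt_j\Bigr)^2\lesssim\sum_{k\geq i}a_kA_k^{-1/2}\sum_{j=i}^k\frac{t_j^2A_j^{3/2}}{a_j}\lesssim\sum_{j\geq i}\frac{t_j^2A_j^2}{a_j}. \]
Summing over $x$ proves \eqref{eq:radial}.

Now take $t_k$ proportional to $a_k/(M_kA_k^2)$ for $k_1\leq k\leq k_2$, and zero otherwise. Then $\phi=1$ on $B_{k_1-2}$, and $\D_\mu(\phi)\to0$ as $k_2\to\infty$.

(c) Let $\mu$ live on the first coordinate axis, which we identify with $\ZZ$, and put $\mu(n)=n^{\alpha/p-1}(\log n)^{q/p}$ for $n\geq2$ and $\mu=0$ elsewhere. Then $M_k\asymp2^{k\alpha/p}k^{q/p}$ and $A_k\asymp a_k\asymp2^{-k\alpha/p}k^{1/p}$ for $k\geq2$. So $\Sigma(\mu)\asymp\sum1/k=\infty$.

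For $\phi\in C_c$, let $\phi_I$ be its arithmetic mean on an interval $I$, and $\bar\phi_k=\phi_{[2^k,2^{k+1})}$. Let $k\geq1$ and $0\leq j\leq k$. Take adjacent dyadic intervals $I,I'\sse[2^k,2^{k+2})$ of length $2^j$, and the cube $Q\supseteq I$ of side $2^j$. Since $\mu$ is constant up to bounded factors on $[2^k,2^{k+2})$, we have $\Var_{3Q}(\phi)\gtrsim\mu(I)(\phi_I-\phi_{I'})^2$. Also
\[ a_Q\mu(I)\gtrsim k\,2^{(k-j)((\alpha-1)/q-1)}\geq k\,2^{k-j}. \]
On the other hand, $(\bar\phi_k-\bar\phi_{k+1})^2\leq3\cdot2^{k-j}\sum_{I,I'}(\phi_I-\phi_{I'})^2$. Thus each of the $k+1$ scales $j$ contributes at least $ck(\bar\phi_k-\bar\phi_{k+1})^2$. Every cube is used a bounded number of times, so
\[ \D_\mu(\phi)\gtrsim\sum_{k\geq1}k^2(\bar\phi_k-\bar\phi_{k+1})^2\gtrsim\bar\phi_1^2. \]
Hence the walk is transient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Everything except the converse in case~\ref{it:fuchs} follows from Proposition~\ref{prop:walk}, Theorems~\ref{thm:main} and~\ref{thm:remainder}, and $U_\mu\asymp W_\mu$.

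In case~\ref{it:fuchs}, let $u=U_\mu$ and $x\in B_k\setminus B_{k-1}$ with $k$ large. Let $P_j$ be the cube of side $2^j$ containing $x$. For $j\leq k-4$, the assumption and Lemma~\ref{lem:mo} give
\[ a_{P_j}^q\lesssim2^{-j\alpha}2^{-ks}\sum_{3P_j}u^q\lesssim2^{(j-k)s}u(x)^q. \]
By Proposition~\ref{prop:wolff}, $u(x)\lesssim2^{-ns/q}u(x)+m_{P_{k-n}}$ for $4\leq n\leq k$. We fix $n$ so large that the first term can be absorbed. With \eqref{eq:doubling} we obtain $u(x)\lesssim m_{Q_k}\asymp A_k$.

Hence there is $C$ such that $\{u>t\}\sse B_k$ whenever $t\geq CA_{k+1}$ and $k$ is large. It follows that
\[ \int_{CA_{k+1}}^{CA_k}\frac{\dd t}{t^2\mu(\{u>t\})}\geq\frac1{CM_k}\Bigl(\frac1{A_{k+1}}-\frac1{A_k}\Bigr). \]
If $\Sigma(\mu)=\infty$, then $w_\mu$ is critical by \eqref{eq:Sigma} and Proposition~\ref{prop:level}.
\end{proof}

\section{A Subcritical Weight with a Recurrent Walk}\label{s:counter}

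Where $u$ is constant, the simplified energy is a $p$-energy. For $p<2$ and small gradients this is much larger than a quadratic form. We make $u$ constant on a sparse set on which the difference matters.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\beta=\alpha/p\in(0,1)$. The assumption on $p\sigma$ says that $2\beta>1+s$. Let $E=\{\lfloor n^{1/\beta}\rfloor:n\in\NN\}$ and $E_k=E\cap[2^k,2^{k+1})$. The gaps of $E$ tend to infinity, $\#(E\cap I)\lesssim(\#I)^\beta$ for all intervals $I$, and $\#E_k\asymp2^{k\beta}$ for large $k$.

For $\nu=1_E$ we have $M_k\asymp2^{k\beta}$ and $A_k\asymp a_k\asymp2^{-k\beta}$. So $\nu$ is admissible and $\Sigma(\nu)=\infty$. Since $\alpha<1<2p-1$, its Wolff walk is recurrent by Proposition~\ref{prop:walk}~\ref{it:rec}. Also $U_\nu\gtrsim1$ on $E$.

Let $u$ be the infimum of all non-negative superharmonic functions that are at least $1$ on $E$. Then $u\leq1\wedge CU_\nu$. So $u=1$ on $E$ and $\inf u=0$. For every competitor $v$ we have $\sum_yb(x,y)\p{v_x-u_y}\geq0$, and letting $v_x\to u_x$ shows that $u$ is superharmonic. It is harmonic off $E$, since otherwise one value could be lowered. Thus $\mu:=\LL u\lesssim\nu$, and the Wolff walk of $\mu$ is recurrent by the monotonicity of \eqref{eq:D}.

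Next we show that $\mu\gtrsim1$ on $E$. It is positive there, because $u$ is maximal on $E$ and not constant. If $x\in E$ has distance more than $3\cdot2^n$ from the rest of $E$, then
\[ 1=u(x)\lesssim W_\mu(x)\lesssim\mu(x)^{1/q}+2^{-n\beta}. \]
For a fixed large $n$, this gives the claim at all but finitely many points, and hence on $E$.

We now check that $u=U_\mu$. We know that $U_\mu\leq u$ and $U_\mu\asymp u$. So $\lambda=\sup_E1/U_\mu$ is finite and at least $1$. By the definition of $u$, we have $u\leq\lambda U_\mu$. Take $x_n\in E$ with $z_n:=\lambda U_\mu(x_n)-1\to0$. As $t\mapsto\p{t}$ is increasing and $q$-H\"older continuous,
\[ (\lambda^q-1)\mu(x_n)=\LL(\lambda U_\mu)(x_n)-\LL u(x_n)\lesssim z_n^q\to0. \]
Hence $\lambda=1$ and $u=U_\mu$.

Finally, let $\phi\in C_c$, and let $\bar\phi_k$ be its arithmetic mean on $E_k$. We keep only the pairs $x,y\in E$ in $\E_{p,u}$. For a fixed large $k_0$, Jensen's inequality gives
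\[ \E_{p,u}(\phi)\geq\sum_{x,y\in E}b(x,y)|\nabla\phi|^p\gtrsim\sum_{k\geq k_0}2^{k(2\beta-1-s)}|\bar\phi_k-\bar\phi_{k+1}|^p\gtrsim|\bar\phi_{k_0}|^p. \]
The last step uses $2\beta>1+s$. By Lemma~\ref{lem:null}, $w_\mu$ is subcritical.
\end{proof}

\appendix

\section{A Criticality Test on General Graphs}

The following test refines the coarea argument of \cite{DFP, DP, KPP, F}. Let $b$ be any connected locally summable graph on an infinite countable set, and let $\Delta_p$ be given by the same formula as $\LL$.

\begin{proposition}\label{prop:level}
Let $p>1$, $u>0$ and $\mu=\Delta_pu\geq0$. Assume that $\{u>t\}$ is finite for all $t>0$, and put $M(t)=\mu(\{u>t\})$. If $t^{-2}M(t)^{-1}$ is not integrable at $0$, then $\mu/u^{p-1}$ is critical.
\end{proposition}

\begin{proof}
Summing the equation over $\{u>t\}$ gives
\begin{equation}\label{eq:flux}
M(t)=\sum_{u_x>t\geq u_y}b(x,y)(\nabla u)^q.
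\end{equation}
The function $f(t)=t^{-1}(1+tM(t))^{-1}$ is not integrable at $0$. This is clear if $tM(t)\geq1$ for all small $t$. Otherwise there are $t_n\to0$ with $tM(t)\leq2$ on $[t_n,2t_n]$, since $M$ is non-increasing.

Fix $x_0$, and let $r>0$ be so small that $Z=\int_r^{u(x_0)}f\geq1$. Let $G$ be the primitive of $Z^{-1}f1_{[r,u(x_0)]}$ with $G(0)=0$. Then $\psi=G\circ u$ has finite support, $0\leq\psi\leq1$ and $\psi(x_0)=1$. For $u_x>u_y$, the Cauchy--Schwarz inequality and $tG'(t)\leq1$ give
\begin{equation}\label{eq:CS}
u_xu_y(\nabla\psi)^2\leq\nabla u\int_{u_y}^{u_x}t^2G'(t)^2\,\dd t\leq(\nabla u)^2.
\end{equation}
Put $\phi=\psi$ if $p\geq2$ and $\phi=\psi^{2/p}$ if $p<2$. Then each summand of $\E_{p,u}(\phi)$ with $u_x>u_y$ is at most $Cb(x,y)u_xu_y(\nabla u)^{p-2}(\nabla\psi)^2$. For $p\geq2$ this follows from \eqref{eq:CS}. For $p<2$, drop the first term in the bracket and use $\nabla\phi\leq\frac2p\psi_x^{2/p-1}\nabla\psi$. By \eqref{eq:CS} and \eqref{eq:flux},
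\[ \E_{p,u}(\phi)\lesssim\int t^2G'(t)^2M(t)\,\dd t\leq\frac1Z, \]
which tends to zero as $r\to0$.
\end{proof}

\section{Proof of the Local Estimates}\label{s:local}

We follow De Giorgi's method in the non-local form of \cite{DCKP2, Coz}. The use of the second term on the left of \eqref{eq:cacc} goes back to \cite{CCV}.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Write $\ell=\ell_Q$. We first derive an energy inequality. Let $K\geq1$, $S\sse5Q$, and $0\leq\eta\leq1$ with $|\nabla\eta|\leq K|x-y|/\ell$ and $\dist(\supp\eta,\ZZ^d\setminus S)\geq\ell/K$. Let $f$ be subharmonic on $S$, and $g=f_+$. Then
\begin{equation}\label{eq:cacc}
\E_p(\eta g)+\sum_{x,y}b(x,y)\eta_x^pg_xf_-(y)^q\lesssim K^{d+p}\ell^{-s}\sum_S\bigl(g^p+N_Q(g)^qg\bigr).
\end{equation}
Indeed, $\sum b(x,y)\p{\nabla f}\nabla(\eta^pg)\leq0$. Let $f_x\geq f_y$ and $f_x>0$. If $f_y<0$, then
\[ (\nabla f)^q\nabla(\eta^pg)\geq\tfrac12\eta_x^p(\nabla g)^p+\tfrac12\eta_x^pg_xf_-(y)^q. \]
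If $f_y\geq0$, write $\nabla(\eta^pg)=\eta_x^p\nabla g+g_y\nabla(\eta^p)$. From $\eta_y^p-\eta_x^p\lesssim\eta_x^q|\nabla\eta|+|\nabla\eta|^p$ and Young's inequality,
\[ (\nabla f)^q\nabla(\eta^pg)\geq\tfrac12\eta_x^p(\nabla g)^p-Cg_yg_x^q|\nabla\eta|^p1_{\supp\eta}(y). \]
As $|\nabla(\eta g)|\leq\eta_x\nabla g+g_y|\nabla\eta|$, the left-hand side of \eqref{eq:cacc} is at most
\[ C\sum_{x\in\supp\eta}\sum_yb(x,y)|\nabla\eta|^pg_xg_y^q. \]
For $y\in S$ we use $g_xg_y^q\leq g_x^p+g_y^p$ and $\sum_yb(x,y)|\nabla\eta|^p\lesssim K^p\ell^{-s}$. For $y\notin S$ we use $b(x,y)\lesssim K^{d+s}(\ell+|y-z_Q|)^{-d-s}$. This proves \eqref{eq:cacc}.

\ref{it:DG} Let $k>0$ with $k\geq\tau N_Q(f_+)$, and put
\[ S_n=(3+2^{-n})Q,\qquad g_n=\bigl(f-(1-2^{-n})k\bigr)_+,\qquad Y_n=\ell^{-d}k^{-p}\sum_{S_n}g_n^p. \]
Where $g_{n+1}>0$, we have $g_n\geq2^{-n-1}k$. Apply \eqref{eq:cacc} to $f-(1-2^{-n-1})k$, with $S=S_n$, $\eta=1$ on $S_{n+1}$ and $K\asymp2^n$. This gives
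\[ \E_p(\eta g_{n+1})\leq C^{n+1}\tau^{-q}\ell^\alpha k^pY_n,\qquad\#\supp(\eta g_{n+1})\leq C^{n+1}\ell^dY_n. \]
By \eqref{eq:sob} and H\"older's inequality, $Y_{n+1}\leq C^{n+1}\tau^{-q}Y_n^{1+s/d}$. So $Y_n\to0$ as soon as $Y_0\leq c_\tau$, and then $f\leq k$ on $3Q$. This is the claim.

\ref{it:WH} Let $N=N_Q(f_+)$ and $k=\vartheta N$, with a small constant $\vartheta$. We may assume $N>0$ and $N_Q(f_-)\leq k$, since otherwise there is nothing to prove. The function $v=k-f$ is subharmonic and at most $k$ on $5Q$. Moreover, $N_Q(v_+)\lesssim k$, and $N_Q(v_-)\gtrsim N$ if $\vartheta$ is small. Apply \eqref{eq:cacc} to $v$, with $S=5Q$ and $\eta=1$ on $4Q$. The second term on the left gives $N^q\sum_{4Q}v_+\lesssim\ell^dk^p$, and therefore $\ell^{-d}\sum_{4Q}v_+^p\lesssim\vartheta^qk^p$. By~\ref{it:DG},
\[ \max_{3Q}v\leq(C\tau+C_\tau\vartheta^{q/p})k\leq k/2 \]
for suitable $\tau$ and $\vartheta$. Thus $\min_{3Q}f\geq\vartheta N/2$.

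\ref{it:osc} We first show that
\begin{equation}\label{eq:sup}
\max_{3P}v\lesssim N_P(v_+)\qquad\text{if $v$ is subharmonic on $5P$.}
\end{equation}
Let $\rho=\dist(\cdot,\ZZ^d\setminus5P)$, let $x_0\in5P$ maximize $\rho^{d/q}v_+$, and let $H=v_+(x_0)$. It suffices to prove $\rho(x_0)^{d/q}H\lesssim\ell_P^{d/q}N_P(v_+)$. This is trivial if $\rho(x_0)<6$. Otherwise take a cube $T\ni x_0$ with $\rho(x_0)/12<\ell_T\leq\rho(x_0)/6$. Then $5T\sse5P$ and $v\lesssim H$ on $5T$. By~\ref{it:DG}, $H\lesssim N_T(v_+)+H^{1/p}N_T(v_+)^{q/p}$. So $H\lesssim N_T(v_+)\lesssim(\ell_P/\ell_T)^{d/q}N_P(v_+)$, as required.

Now let $R_i=R^{(n-i)}$ and $D_i=\osc_{3R_i}f$ for $1\leq i\leq n$, and let $N=N_Q(f)$. By \eqref{eq:sup}, $|f|\lesssim N$ on $3R_1$. For $1\leq i<n$, apply~\ref{it:WH} on $R_{i+1}$ to the two functions $f-\min_{3R_i}f$ and $\max_{3R_i}f-f$, whose sum is $D_i$. Their minima over $3R_{i+1}$ are at most $D_i-D_{i+1}$. Their negative parts are at most $D_k-D_i$ on $3R_k$ for $1\leq k\leq i$, and at most $|f|+CN$ everywhere. Since $\gamma q<s$,
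\[ D_i\lesssim D_i-D_{i+1}+\sum_{k=1}^i2^{-\gamma(i-k)}(D_k-D_i)+2^{-\gamma i}N. \]
We sum over $i$ and use $\sum_{i>l}(D_{i-l}-D_i)\leq lD_1$. This gives $\sum_{i<n}D_i\lesssim N$. As $D_i$ is non-increasing, $D_n\lesssim N/n$.
\end{proof}

\begin{thebibliography}{DCKP16}
\small

\bibitem[CCV11]{CCV} L.~Caffarelli, C.~H.~Chan and A.~Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. 24 (2011), 849--869.

\bibitem[CR18]{CR} \'O.~Ciaurri and L.~Roncal, \emph{Hardy's inequality for the fractional powers of a discrete Laplacian}, J. Anal. 26 (2018), 211--225.

\bibitem[Coz17]{Coz} M.~Cozzi, \emph{Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}, J. Funct. Anal. 272 (2017), 4762--4837.

\bibitem[DKP26]{DKP} U.~Das, M.~Keller and Y.~Pinchover, \emph{Strictly positive optimal Hardy weights on manifolds and graphs via Green potential}, arXiv:2610.02365.

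\bibitem[DFP14]{DFP} B.~Devyver, M.~Fraas and Y.~Pinchover, \emph{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal. 266 (2014), 4422--4489.

\bibitem[DP16]{DP} B.~Devyver and Y.~Pinchover, \emph{Optimal $L^p$ Hardy-type inequalities}, Ann. Inst. H. Poincar\'e C 33 (2016), 93--118.

\bibitem[DCKP14]{DCKP1} A.~Di Castro, T.~Kuusi and G.~Palatucci, \emph{Nonlocal Harnack inequalities}, J. Funct. Anal. 267 (2014), 1807--1836.

\bibitem[DCKP16]{DCKP2} A.~Di Castro, T.~Kuusi and G.~Palatucci, \emph{Local behavior of fractional $p$-minimizers}, Ann. Inst. H. Poincar\'e C 33 (2016), 1279--1299.

\bibitem[Fis23]{F:GSR} F.~Fischer, \emph{A non-local quasi-linear ground state representation and criticality theory}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem[Fis24]{F} F.~Fischer, \emph{On the optimality and decay of $p$-Hardy weights on graphs}, Calc. Var. Partial Differential Equations 63 (2024).

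\bibitem[FN26]{FN} F.~Fischer and M.~Nietschmann, \emph{Optimal Hardy inequalities for fractional $p$-Laplacians on the integers}, arXiv:2609.37336.

\bibitem[HKP26a]{HKP1} P.~Hake, M.~Keller and F.~Pogorzelski, \emph{Optimal Hardy inequality for fractional Laplacians on the lattice}, arXiv:2601.00902.

\bibitem[HKP26b]{HKP2} P.~Hake, M.~Keller and F.~Pogorzelski, \emph{Positive criticality and optimal Hardy inequality for fractional Laplacians}, arXiv:2605.19423.

\bibitem[HKP26c]{HKP3} P.~Hake, M.~Keller and F.~Pogorzelski, \emph{Supersolution construction and optimal Hardy inequality for fractional Laplacians}, arXiv:2607.24169.

\bibitem[HW83]{HW} L.~I.~Hedberg and T.~H.~Wolff, \emph{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier 33 (1983), 161--187.

\bibitem[KN23]{KN} M.~Keller and M.~Nietschmann, \emph{Optimal Hardy inequality for fractional Laplacians on the integers}, Ann. Henri Poincar\'e 24 (2023), 2729--2741.

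\bibitem[KPP18]{KPP} M.~Keller, Y.~Pinchover and F.~Pogorzelski, \emph{Optimal Hardy inequalities for Schr\"odinger operators on graphs}, Comm. Math. Phys. 358 (2018), 767--790.

\bibitem[KM94]{KM} T.~Kilpel\"ainen and J.~Mal\'y, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. 172 (1994), 137--161.

\bibitem[KLL25]{KLL} M.~Kim, K.-A.~Lee and S.-C.~Lee, \emph{Wolff potential estimates and Wiener criterion for nonlocal equations with Orlicz growth}, J. Funct. Anal. 288 (2025).

\bibitem[KMS15]{KMS} T.~Kuusi, G.~Mingione and Y.~Sire, \emph{Nonlocal equations with measure data}, Comm. Math. Phys. 337 (2015), 1317--1368.

\bibitem[Maz11]{Maz} V.~Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem[PTT08]{PTT} Y.~Pinchover, A.~Tertikas and K.~Tintarev, \emph{A Liouville-type theorem for the $p$-Laplacian with potential term}, Ann. Inst. H. Poincar\'e C 25 (2008), 357--368.

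\bibitem[Sla18]{Sl} G.~Slade, \emph{Critical exponents for long-range $O(n)$ models below the upper critical dimension}, Comm. Math. Phys. 358 (2018), 343--436.

\bibitem[TU21]{TU} M.~Takeda and T.~Uemura, \emph{Criticality of Schr\"odinger forms and recurrence of Dirichlet forms}, arXiv:2102.06869.

\bibitem[Woe00]{Woess} W.~Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge University Press, 2000.

\end{thebibliography}
\end{document}
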